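\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon\,}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\spinc}{\mathsf{spin}^c}
\newcommand{\MSpinc}{\mathsf{MSpin}^c}
\newcommand{\MU}{\mathsf{MU}}
\newcommand{\MO}{\mathsf{MO}}
\newcommand{\ku}{\mathsf{ku}}
\newcommand{\KU}{\mathsf{KU}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
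\newcommand{\sY}{\mathsf Y}
\newcommand{\sF}{\mathsf F}
\newcommand{\Rgen}{R^{\mathrm{gen}}}
\newcommand{\per}{\operatorname{\mathbf{per}}}

\title{Real projective bundles and the classification of spin$^c$ manifolds with generalized positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed spin$^c$ manifold of dimension $n\ge5$ with fundamental group $\pi$. Botvinnik, Piazza and Rosenberg reduce the existence of positive generalized scalar curvature on $M$ to a question in $ku_n(B\pi)$. They answer it for a class of groups containing surface groups and finite groups with periodic cohomology. We give a short proof of these results from classical facts about bordism. The splitting theorems of Stolz and Granath are replaced by one characteristic class computation for real projective bundles. As in the recently corrected simply connected case, the first Chern class must map $\pi_2(M)$ onto $\bZ$. Examples show that it is not enough for $M$ to be totally non-spin.
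\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

High-dimensional spin manifolds of positive scalar curvature are studied in three steps. Surgery \cite{GL} turns the existence question into one about bordism. The work of Stolz \cite{St1,St2}, Jung and F\"uhring \cite{Fu} replaces bordism by connective $K$-homology. Finally, one computes for the given fundamental group. The second step is the deep one.

Botvinnik and Rosenberg \cite{BR,BR2} introduced a version of the problem for a spin$^c$ manifold $(M,\sigma)$ with associated line bundle $L$. A metric $g$ and a unitary connection on $L$ with curvature $\Omega$ have \emph{generalized scalar curvature}
\[
\Rgen=R_g-2|\Omega|.
\]
Here $|\Omega|$ is the operator norm on spinors, equal to $\sum|\lambda_j|$ if $\Omega=i\sum\lambda_j\,e^{2j-1}\wedge e^{2j}$ in an orthonormal coframe. We say that $(M,\sigma)$ \emph{admits gpsc} if $\Rgen>0$ for some choice of metric and connection. The Lichnerowicz formula then shows that the spin$^c$ Dirac operator is invertible. Botvinnik, Piazza and Rosenberg \cite{BPR} take up all three steps in this setting. Our purpose is to simplify the proof of their classification.

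\medskip
\noindent{\bf Notation.} {\it The Atiyah--Bott--Shapiro ring map is $\alpha^c\co\MSpinc\to\ku$, the Bott element is $\beta\in ku_2$, and $[M,\sigma]\in ku_n(M)$ is the fundamental class. For a CW complex $X$, let $\Omega_n^{\spinc,+}(X)\subset\Omega_n^{\spinc}(X)$ be the subgroup of classes with a representative, possibly empty or disconnected, that admits gpsc. Its image under $\alpha^c$ is $ku_n^+(X)$.}
\medskip

The central result is the following, which is the goal of \cite[\S3]{BPR}.

\begin{thmA}
For every CW complex $X$ and every $n$, the kernel of $\alpha^c\co\Omega_n^{\spinc}(X)\to ku_n(X)$ is contained in $\Omega_n^{\spinc,+}(X)$.
\end{thmA}

Call a connected spin$^c$ manifold \emph{primitive} if $c_1(L)\co\pi_2(M)\to\bZ$ is onto. Theorem A and surgery give the reduction to $ku$ of \cite[Theorem C]{BPR}.

\begin{thmB}
Let $(M,\sigma)$ be a closed primitive spin$^c$ manifold of dimension $n\ge5$, and let $c\co M\to B\pi$ classify its universal cover. Then $(M,\sigma)$ admits gpsc if and only if $c_*[M,\sigma]\in ku_n^+(B\pi)$.
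\end{thmB}

From this we obtain the classification of \cite[Corollary 4.4 and Theorem E]{BPR}. Write $\per$ for periodization and $A$ for the assembly map.

\begin{thmC}
Let $(M,\sigma)$ be as in Theorem \textup{B}.
\begin{enumerate}
\item Suppose $A\circ\per\co ku_n(B\pi)\to K_n(C_r^*\pi)$ is injective, as it is for surface groups, free groups and free abelian groups. Then $(M,\sigma)$ admits gpsc if and only if $\per c_*[M,\sigma]=0$ in $K_n(B\pi)$.
\item Suppose $\pi$ is finite with periodic cohomology. Then $(M,\sigma)$ admits gpsc if and only if $\alpha^c(M,\sigma)=0$ in $ku_n$.
\end{enumerate}
\end{thmC}

One hypothesis differs from \cite{BPR}. There $M$ is only assumed to be totally non-spin, which means that $c_1(L)(\pi_2M)=d\bZ$ for an odd $d\ge1$. \emph{In that generality the statements are false.} Botvinnik and Rosenberg found this problem in their simply connected bordism theorem and added primitivity in the corrected version of \cite{BR}. Using their obstruction, Proposition \ref{prop:example} gives a counterexample for each odd $d>1$. So Theorems B and C cover the only value of $d$ for which the statements hold. Theorem A needs no correction.

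The proof of Theorem A in \cite{BPR} rests on Stolz's $\mathbb{HP}^2$-bundle and splitting theorems \cite{St1,St2}, their spin$^c$ analogues \cite{BR,Gr}, F\"uhring's theorem \cite{Fu}, and a splitting of $\mathsf{ko}\wedge\CP^\infty$. We use none of these results, and no result of \cite{BPR}. At the prime $2$, the point is that $w_1(\gamma)^2$ lifts to an integral class for every real line bundle $\gamma$. This makes many real projective bundles available in spin$^c$ bordism. They supply the homology generators that complex manifolds miss, and checking this comes down to differentiating one polynomial (Lemma \ref{lem:key}). Away from $2$ we lift to complex bordism and apply the Conner--Floyd theorem.

Several ideas are borrowed. Splitting a bundle transfer, and testing it on indecomposables in homology, is Stolz's strategy. Granath \cite{Gr} follows it for $\MSpinc$, using the description of $H_*(\MSpinc;\bF_2)$ that reappears in Lemma \ref{lem:ideal}. Lemma \ref{lem:ku} is a form of the bottom cell construction of Hopkins and Hovey \cite{HH}, also used in the corrected version of \cite{BR}. The use of Baas--Sullivan theory is due to Jung and F\"uhring. Lemma \ref{lem:BS} is their geometric statement adapted to gpsc, and we prove it by a rescaling in the manner of \cite{CG}. Milnor hypersurfaces \cite{GL} and real projective bundles (see for example \cite{Mal}) are familiar sources of positive scalar curvature. What seems to be new is the transfer of \S\ref{sec:transfer} with its computation, and the route through complex bordism in \S\ref{sec:odd}.

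\section{Surgery and the spin$^c$ Bordism Theorem}
\label{sec:bordism}

We begin with two standard constructions. Both appear in \cite{BR}, and we include short proofs.

\begin{lemma}
\label{lem:bundle}
Let $p\co E\to Z$ be a bundle of closed manifolds, with $E$ spin$^c$. Suppose that a fiberwise metric $g_F$ and a connection on the line bundle of $E$ restrict to data with $\Rgen>0$ on every fiber. Then $E$ admits gpsc. In particular, a product of closed spin$^c$ manifolds admits gpsc if one factor does.
\end{lemma}

\begin{proof}
Choose a horizontal distribution and use the metric $\varepsilon^2g_F+p^*g_Z$. Its scalar curvature is $\varepsilon^{-2}R_F+O(1)$ by O'Neill's formulas. The norm of the vertical part of $\Omega$ scales by $\varepsilon^{-2}$, and the other parts are $O(\varepsilon^{-1})$. Hence $\Rgen=\varepsilon^{-2}\Rgen_F+O(\varepsilon^{-1})$.
\end{proof}

\begin{lemma}
\label{lem:surgery}
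A surgery of codimension at least $3$ preserves the existence of gpsc, provided the spin$^c$ structure is extended over its trace.
\end{lemma}

\begin{proof}
Let $S\subset M^n$ be the surgery sphere and $r$ the distance to $S$. Trivialize $L$ over the handle, so that the connection is $d+a$ near $S$. The Gromov--Lawson construction \cite{GL} preserves positive scalar curvature and changes the metric only in a prescribed neighborhood of $S$. It therefore suffices to arrange that $a=0$ near $S$.

Fix a tube $r\le r_0$ on which $\Delta r\ge1/r$, where $\Delta=\operatorname{div}\operatorname{grad}$. Given $\delta>0$, take a cutoff $\chi(r)\in[0,1]$ that vanishes near $0$, equals $1$ for $r\ge r_0$, and satisfies $|\chi'|\le\delta/r$. The curvature of $d+\chi a$ has norm at most $|\Omega|+C|\chi'|$, with $C$ independent of $\delta$.

On the tube let $\rho$ be a smooth convex function of $r$, constant near $0$ and equal to $r$ on the support of $\chi$. Extend $\rho$ over the rest of $M$ independently of $\delta$. Then $|d\rho|$ is uniformly bounded, $\delta\Delta\rho\ge|\chi'|$ on the tube, and $\Delta\rho$ is uniformly bounded off it. For the metric $e^{-2C\delta\rho}g$ and the new connection,
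\[
e^{-2C\delta\rho}\Rgen_{\mathrm{new}}\ \ge\ \Rgen+2(n-1)C\delta\Delta\rho-2C|\chi'|-O(\delta^2)\ \ge\ \Rgen-O(\delta).
\]
This is positive for small $\delta$.
\end{proof}

The usual handle argument now applies. It is the only place where primitivity is used.

\begin{theorem}[Bordism Theorem]
\label{thm:bordism}
Let $(M,\sigma,c)$ be as in Theorem \textup{B}. If its bordism class lies in $\Omega_n^{\spinc,+}(B\pi)$, then $(M,\sigma)$ admits gpsc.
\end{theorem}

\begin{proof}
Let $W$ be a spin$^c$ bordism over $B\pi$ from a manifold $M'$ with gpsc to $M$. After interior surgeries on $0$-spheres and circles, $W$ is connected and $\pi_1W=\pi$. The module $\pi_2(W,M)$ is then finitely generated over $\bZ\pi$, and it is a quotient of $\pi_2W$.

Lift its generators to $\pi_2W$. By primitivity we can subtract elements of $\pi_2M$ so that $c_1$ vanishes on the lifts. As $\dim W\ge6$, they are represented by disjoint embedded spheres. Since $c_1$, and hence $w_2$, vanishes on these spheres, their normal bundles are trivial and the spin$^c$ structure extends across surgery on them. These surgeries make $(W,M)$ $2$-connected.

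By \cite[Theorem 3]{Wall}, $W$ is now built from $M\times[0,1]$ with handles of index at least $3$. Read from the other end, it produces $M$ from $M'$ and round spheres by surgeries of codimension at least $3$. Apply Lemma \ref{lem:surgery}.
\end{proof}

\section{Reduction to connective $K$-homology}
\label{sec:ku}

This section proves Theorems A and B. We first list what we take from topology, and then work away from $2$ and at $2$.

\subsection{Background on bordism}
\label{sec:background}
We write $s_i$ for the $i$-th power sum of the Chern roots of a complex bundle, or of the Stiefel--Whitney roots of a real one. In this section homology has coefficients in $\bF_2$ unless others are shown. The Steenrod algebra is $\cA$, and $U$ denotes a Thom class.

\begin{enumerate}
\item[(F1)] (Milnor, Novikov; see \cite{Stong}.) We have $MU_*=\bZ[x_1,x_2,\dots]$ for any classes $x_i\in MU_{2i}$ with $s_i(x_i)=\pm\gcd_{1\le a\le i}\binom{i+1}{a}$. This number is odd unless $i+1$ is a power of $2$.

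\item[(F2)] (Conner--Floyd \cite{CF}.) For finite $X$, the composite $\MU\to\MSpinc\to\KU$ induces an isomorphism $MU_*(X)\otimes_{MU_*}\bZ[\beta^{\pm1}]\cong K_*(X)$.

\item[(F3)] (Baas \cite{Baas}.) Complex bordism with singularities in a finite list $\Sigma$ of closed stably complex manifolds is a homology theory $MU_*^\Sigma$. Adding a $d$-manifold $P$ to the list gives a long exact sequence
\[
\cdots\to MU^{\Sigma,P}_{m+d+1}(X)\to MU^\Sigma_m(X)\xrightarrow{\times P}MU^\Sigma_{m+d}(X)\to MU^{\Sigma,P}_{m+d}(X)\to\cdots.
\]

\item[(F4)] (See \cite{Stong,HK,Adams}.) We have $H_*\MO=\bF_2[a_1,a_2,\dots]$, and a class of degree $i$ is indecomposable exactly when $s_iU$ is nonzero on it. The standard generators of $H_*\MU$ map to the $a_i^2$. The ring $H^*B\mathrm{Spin}^c$ is polynomial on the $w_i$ with $i\ge2$ and $i\ne3,5,9,17,\dots$. In particular $H_*\MSpinc$ is a subring of $H_*\MO$. The $\cA$-module $H^*\ku$ is generated by its class of degree $0$, and $H_*\ku$ is polynomial on generators of degrees $2$, $6$ and $2^j-1$ for $j\ge3$.

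\item[(F5)] (Anderson--Brown--Peterson \cite{ABP}; see \cite[Chapter XI]{Stong} and \cite{HH}.) Localized at $2$,
\[
\MSpinc\simeq\sK\vee\sH,\qquad \sK=\bigvee_J\Sigma^{4|J|}\ku.
\]
Here $J$ runs over all partitions, and $\sH$ is a finite type wedge of suspensions of $H\bF_2$. The map $\alpha^c$ is the projection to the summand $J=\emptyset$.

\item[(F6)] (Margolis \cite{Mar}; see also \cite{AM,MP}.) The graded algebra $\cA$ is self-injective, and $[H\bF_2,\sF]_*\cong\operatorname{Hom}_{\cA}(H^*\sF,\cA)$ for connective $\sF$ of finite type. Consequently, if $f\co\sF_{(2)}\to\sH$ is onto in homology, there is $t\co\sH\to\sF_{(2)}$ with $ft$ an equivalence. Indeed, $f^*$ has an $\cA$-linear retraction, which can be realized on each summand of $\sH$.
\end{enumerate}

\subsection{Generators of complex bordism}
A stably complex manifold is spin$^c$, and $L$ is the determinant of its stable tangent bundle.

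\begin{lemma}
\label{lem:generators}
For $i\ge2$, the generator $x_i$ can be chosen to be the class of a stably complex manifold $P_i$ admitting gpsc.
\end{lemma}

\begin{proof}
For $0\le a\le b$ with $a+b=i+1$, consider the Milnor hypersurface $\sum_{j=0}^az_jw_j=0$ in $\CP^a\times\CP^b$. It fibers over $\CP^a$ with fiber $\CP^{b-1}$, and $b\ge2$. Conjugate one summand of its stable tangent bundle, to get the stably complex structure
\[
(a+1)\cO(1,0)+b\,\cO(0,1)+\cO(0,-1)-\cO(1,1).
\]
Then $L=\cO(a,b-2)$. For the Fubini--Study metric on a fiber, the anticanonical bundle $\cO(b)$ has $2|\Omega|=R$. The standard connection on $L$ thus gives $\Rgen=\frac2bR>0$ on each fiber, and Lemma \ref{lem:bundle} applies.

Let $u,v$ be the hyperplane classes. Since $u^i=0$, the number $s_i$ is, up to sign, the coefficient of $u^av^b$ in
\[
\bigl((b+(-1)^i)v^i-(u+v)^i\bigr)(u+v).
\]
This is $i+(-1)^i$ for $a=0$, it is $(-1)^i-1$ for $a=1$, and it is $-\binom{i+1}a$ for $a\ge2$. The first two values differ by $i+1$. So an integral combination of these manifolds attains the greatest common divisor in (F1).
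\end{proof}

Fix these generators, take $x_1=[\CP^1]$, and use the same names for their images in $\Omega_*^{\spinc}$. We have $\alpha^c(x_1)=\beta$. The Lichnerowicz formula gives $\alpha^c(x_i)=0$ for $i\ge2$.

\subsection{The argument away from $2$}
\label{sec:odd}

\begin{lemma}
\label{lem:BS}
Let $\Sigma=(P_2,\dots,P_k)$. Every class in the kernel of $MU_n(X)\to MU_n^\Sigma(X)$ has a representative admitting gpsc.
\end{lemma}

\begin{proof}
Let $M\to X$ represent such a class. By the definition of $MU^\Sigma$, there is a compact stably complex manifold with corners $W\to X$ whose boundary consists of $M$ and of faces $\partial_2W,\dots,\partial_kW$ disjoint from $M$. Each corner $\bigcap_{i\in I}\partial_iW$ is a stably complex product $P_I\times B_I$, where $P_I=\prod_{i\in I}P_i$. These splittings are compatible as $I$ varies.

Choose collars respecting the products, by descending induction on $|I|$. We get open sets $U_i=\partial_iW\times[0,3)$ missing $M$, with collar coordinates $t_i$, and compatible splittings
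\[
U_I:=\bigcap_{i\in I}U_i=P_I\times U_I',\qquad U_\emptyset=W.
\]
The line bundle splits accordingly as an external tensor product. Put $t_i=3$ outside $U_i$. On $U_I$, all the $t_j$ are constant in the $P_I$ direction.

Fix a metric $g_i$ and a connection on each $P_i$, with $\Rgen\ge\kappa>0$. On $U_I$ take the product of these data, for $i\in I$, with arbitrary data on $U_I'$. Patch the metrics and the connections using the partition of unity
\[
\prod_{i\in I}\psi(t_i)\prod_{j\notin I}(1-\psi(t_j)),
\]
where $\psi$ is a cutoff equal to $1$ on $[0,2]$ and to $0$ near $3$. Call the resulting metric $g$. Where $t_j<2$ for all $j\in J$, only sets $I\supset J$ contribute. There the patched data are still the product of the fixed data on $P_J$ with data on the other factor.

Now choose a smooth $\chi$ with $\chi(0)=1$, $\chi'<0$ on $[0,1)$, and $\chi=0$ on $[1,3]$. Put $\chi_i=\chi(t_i)$ and
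\[
N=\Bigl\{\sum\chi_i=\tfrac12\Bigr\}.
\]
This is a regular level set in the interior of $W$, and $\{\sum\chi_i\le\frac12\}$ is a bordism over $X$ from $M$ to $N$. Restrict to $N$ the connection and the metrics
\[
g_\mu=g+\sum_i(e^{-2\mu\chi_i}-1)g_i,\qquad \mu\ge0.
\]
Given a point of $N$, let $J$ be the set of $j$ with $t_j<2$ at that point. Nearby, $N=P_J\times N'$, and $g_\mu$ is a warped product $h+\sum_{j\in J}e^{-2\mu\chi_j}g_j$. The metric $h$ and the functions $\chi_j$ on $N'$ do not depend on $\mu$. The scalar curvature is therefore $\sum_Je^{2\mu\chi_j}R_{g_j}+O(1+\mu^2)$, while $|\Omega|\le\sum_Je^{2\mu\chi_j}|\Omega_{P_j}|+O(1)$. The estimates are uniform because $N$ is compact. At every point of $N$ some $\chi_j$ is at least $1/(2k)$. Hence
\[
\Rgen\ge\kappa e^{\mu/k}-O(1+\mu^2),
\]
which is positive for large $\mu$.
\end{proof}

\begin{proposition}
\label{prop:odd}
If $z\in\Omega_n^{\spinc}(X)$ and $\alpha^c(z)=0$, then $2^az\in\Omega_n^{\spinc,+}(X)$ for some $a\ge0$.
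\end{proposition}

\begin{proof}
The composite $B\mathrm{Sp}\times B\mathrm U(1)\to B\mathrm U\to B\mathrm{Spin}^c$ is an isomorphism on cohomology with coefficients in $\bZ[\frac12]$. Indeed, $c_1$ pulls back to the generator for $B\mathrm U(1)$, and $p_j$ pulls back to $\pm2$ times the $j$-th generator for $B\mathrm{Sp}$, modulo decomposables. The induced map of Thom spectra is thus an equivalence after inverting $2$, and it factors through $\MU$. So some $2^az$ is the image of a class $y\in MU_n(X)$, and $y$ maps to zero in $ku_n(X)$.

Since $\MU$ and $\ku$ are connective, we may pass to a subcomplex and assume that $X$ is finite of dimension at most $n+1$. By (F2), there are $\ell$ and $k$ with
\[
x_1^\ell y\in(x_2,\dots,x_k)MU_*(X).
\]
Enlarge $k$ so that $2k\ge n+2\ell$, and let $\Sigma=(P_2,\dots,P_k)$. Then $x_1^\ell y$ vanishes in $MU_*^\Sigma(X)$.

By (F1) and (F3), the theory $MU^{\Sigma,\CP^1}$ has coefficients $\bZ[x_{k+1},x_{k+2},\dots]$. Its value on $X$ in a degree $j\le2k+1$ is therefore $H_j(X;\bZ)$, which vanishes for $j>n+1$. By (F3) again, multiplication by $x_1$ is injective on $MU_m^\Sigma(X)$ for $n\le m\le n+2\ell-2$. Hence $y$ itself vanishes in $MU_n^\Sigma(X)$, and Lemma \ref{lem:BS} applies.
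\end{proof}

\subsection{A transfer for real projective bundles}
\label{sec:transfer}
Let $k\ge2$ and $r\ge1$. Put $B=(\RP^\infty)^k$ and $\Lambda=H^1(B)$. For $v\in\Lambda$, let $\lambda_v$ be the real line bundle with $w_1=v$. Set
\[
V=\bR^{2r}\oplus\bigoplus_{v\in\Lambda}\lambda_v,\qquad m=\operatorname{rank}V=2r+2^k.
\]
Let $p\co E=\bP(V)\to B$ be the projective bundle, $\gamma$ its tautological line bundle, and $x=w_1(\gamma)$. The vertical tangent bundle satisfies $T_p\oplus\bR\cong p^*V\otimes\gamma$. Consider the virtual bundle of rank zero
\[
\eta=p^*V-p^*V\otimes\gamma.
\]
Since $m$ is even and $w_1(V)=\sum_{v\in\Lambda}v=0$, we have $w_1(\eta)=0$ and $w_2(\eta)=\binom m2x^2$. The class $x^2$ is the reduction of $c_1(\gamma\otimes\bC)$, so we can fix a spin$^c$ structure on $\eta$. The fiberwise Pontryagin--Thom collapse now gives a map of Thom spectra
\[
\tau_{k,r}\co\sY_{k,r}=\Sigma^{-1}B^V\longrightarrow\Sigma^{-1}E^{\,p^*V-T_p}=E^\eta\longrightarrow\MSpinc.
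\]
Combine these maps with the $x_i$, for $i\ge2$, and multiply:
\[
\tau\co\sY=\bigvee_{i\ge2}S^{2i}\vee\bigvee_{k,r}\sY_{k,r}\to\MSpinc,\qquad
T\co\MSpinc\wedge\sY\xrightarrow{1\wedge\tau}\MSpinc\wedge\MSpinc\to\MSpinc.
\]
The bottom cell of $\sY_{k,r}$ has dimension $m-1$. So $\sY$ has finite type, and all its cells have positive dimension.

\begin{lemma}
\label{lem:positive}
For every $X$, the map $T$ sends $\pi_n(\MSpinc\wedge\sY\wedge X_+)$ into $\Omega_n^{\spinc,+}(X)$.
\end{lemma}

\begin{proof}
The spheres contribute products with the $P_i$. By the Pontryagin--Thom construction, a class for $\sY_{k,r}$ is given by a closed manifold $Z$, maps $f\co Z\to B$ and $Z\to X$, and a spin$^c$ structure on $TZ\oplus f^*V$. Its image under $T$ is represented by $\bP(f^*V)\to Z\to X$.

The fiber $\RP^{m-1}$ has no real cohomology in degrees $1$ and $2$. So the spin$^c$ line bundle of $\bP(f^*V)$ has a connection whose curvature is pulled back from $Z$. Apply Lemma \ref{lem:bundle} with round fibers.
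\end{proof}

Here is the computation on which the proof turns. Let $\nu(i)$ be the number of ones in the binary expansion of $i$.

\begin{lemma}
\label{lem:key}
Suppose that $\nu(i)\ge3$ and that $i+1$ is not a power of $2$. Then $\tau_{k,r}^*(s_iU)\ne0$ for $k=\nu(i)-1$ and some $r\ge1$.
\end{lemma}

\begin{proof}
Under the Thom isomorphism, the class in question is the fiber integral $p_!\,s_i(\eta)$. Define polynomials in $x$ over the domain $H^*B=\bF_2[y_1,\dots,y_k]$ by
\[
D(x)=\prod_{v\in\Lambda}(x+v),\qquad S(x)=\sum_{v\in\Lambda}\bigl((x+v)^i+v^i\bigr).
\]
Then $H^*E=H^*B[x]/(x^{2r}D)$, and $p_!$ takes the coefficient of $x^{m-1}$ in the remainder modulo $x^{2r}D$. We have $s_i(\eta)=S$, because the contributions of the $2r$ trivial summands cancel in pairs.

Both $D$ and $S$ are invariant under translation by $\Lambda$. Thus $S$ vanishes on $\Lambda$, and $S=DG$ for a polynomial $G$ independent of $r$. It follows that $p_!\,s_i(\eta)$ is the coefficient of $x^{2r-1}$ in $G$. So we must show that the derivative $G'=dG/dx$ is nonzero.

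Write $i=e_0+\dots+e_k$, with $e_0<\dots<e_k$ powers of $2$. Since $i\ne2^{k+1}-1$, we have $e_k>2^k$. For $v=\sum\epsilon_jy_j$ with $\epsilon_j\in\bF_2$,
\[
(x+v)^i=\prod_{l=0}^k\bigl(x^{e_l}+\epsilon_1y_1^{e_l}+\dots+\epsilon_ky_k^{e_l}\bigr).
\]
Summing over the $\epsilon_j$ keeps exactly the terms that involve every $y_j$, and $S$ consists of those that involve $x$ as well. With $k+1$ variables and $k+1$ factors, each variable comes from exactly one factor. Thus $S$ is the sum of the distinct monomials obtained by assigning the exponents $e_0,\dots,e_k$ bijectively to $x,y_1,\dots,y_k$. In particular $\deg S=e_k$, and $S'$ is constant in $x$.

The derivative $D'$ has degree less than $2^k$ and takes the value $\prod_{v\ne0}v$ at all $2^k$ points of $\Lambda$. So it is a nonzero constant. If $G'=0$, then $S'=D'G$ forces $G$ to be constant. But $\deg G=e_k-2^k>0$.
\end{proof}

\begin{lemma}
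\label{lem:ideal}
In $H_*\MSpinc$, the image of $T_*$ equals the kernel of $\alpha^c_*$.
\end{lemma}

\begin{proof}
The image of $T_*$ is the ideal $\mathcal I$ generated by $\tau_*H_*\sY$. It lies in $\ker\alpha_*^c$, since $H^*\ku$ is generated over $\cA$ in degree $0$ and $H^0\sY=0$.

We choose an indecomposable $z_i\in H_i\MO$ for each $i\ge1$.
\begin{itemize}
\item If $\nu(i)\le2$ and $i\ne1,3$, then $s_i(x_i)$ is odd. By (F4), the Hurewicz image of $x_i$ is the square of an indecomposable $z_i$, and $z_i^2\in\mathcal I$.
\item If $i=1$ or $3$, take $z_i=a_i$. Then $z_i^2\in H_*\MSpinc$.
\item If $\nu(i)\ge3$ and $i+1$ is not a power of $2$, Lemma \ref{lem:key} provides $z_i\in\mathcal I$.
\item If $i=2^j-1\ge7$, then $s_i\equiv w_i$ modulo decomposables. So $s_i\ne0$ in $H^*B\mathrm{Spin}^c$, and we can take $z_i\in H_*\MSpinc$.
\end{itemize}
The $z_i^2$ with $\nu(i)\le2$ and the $z_i$ with $\nu(i)\ge3$ are algebraically independent. There is one of them in each positive degree other than $1,3,5,9,17,\dots$. By (F4) and a dimension count, they generate $H_*\MSpinc$.

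All of these generators lie in $\mathcal I$, except possibly those of degrees $2,6,7,15,31,\dots$. So in each degree $H_*\MSpinc/\mathcal I$ has dimension at most that of $H_*\ku$. It maps onto $H_*\ku$ by (F5), hence isomorphically.
\end{proof}

\subsection{The argument at $2$}
In this subsection all spectra are localized at $2$. Let $\iota\co\ku\to\MSpinc$ be the section of $\alpha^c$ given by (F5). For a partition $J=(j_1,\dots,j_l)$ put $x_J=x_{2j_1}\cdots x_{2j_l}$, a class of degree $4|J|$. Define $\varphi\co\sK\to\MSpinc$ to be $x_J\cdot\iota$ on the summand indexed by $J$.

\begin{lemma}
\label{lem:ku}
The composite of $\varphi$ with the projection $\MSpinc\to\sK$ is an equivalence.
\end{lemma}

\begin{proof}
The number $s_{2j}(x_{2j})$ is odd, and it is the $j$-th power sum of the Pontryagin roots. By the usual triangularity argument \cite[\S16]{MS}, every nonempty sum of distinct $x_J$ of the same degree has an odd Pontryagin number.

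As $\sK$ is connective of finite type, it suffices to show that the composite is injective on homology. Suppose not. A nonzero element of least degree in the kernel is annihilated by all dual Steenrod operations of positive degree. Since $H^*\ku$ is cyclic, this element is a sum of bottom classes of summands of $\sK$. For the corresponding sum $y$ of classes $x_J$, the component of $y$ in $\pi_*\sK$ has zero mod $2$ Hurewicz image, so its Pontryagin numbers are even. The component in $\pi_*\sH$ is torsion, so its Pontryagin numbers vanish. This contradicts the first paragraph.
\end{proof}

\begin{proposition}
\label{prop:two}
If $z\in\Omega_n^{\spinc}(X)$ and $\alpha^c(z)=0$, then an odd multiple of $z$ lies in $\Omega_n^{\spinc,+}(X)$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:ku} gives a split cofiber sequence $\sK\xrightarrow{\varphi}\MSpinc\xrightarrow{q}\sH$, and $q\iota=0$. By Lemma \ref{lem:ideal}, the images of $\iota_*$ and $T_*$ span $H_*\MSpinc$. So $qT$ is onto in homology, and (F6) gives $t\co\sH\to\MSpinc\wedge\sY$ with $qTt$ an equivalence. Then $(\varphi,Tt)\co\sK\vee\sH\to\MSpinc$ is an equivalence. In $\Omega_n^{\spinc}(X)_{(2)}$ we can therefore write
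\[
z=\iota(z_\emptyset)+\sum_{J\ne\emptyset}x_J\,\iota(z_J)+Tt(h),\qquad z_J\in ku_*(X)_{(2)},\quad h\in\sH_n(X).
\]
We have $\alpha^c(x_J)=0$ for $J\ne\emptyset$. Also $\alpha^cTt=0$: since $\sH$ is connective and $\KU\wedge H\bF_2\simeq0$, we have $[\sH,\ku]=[\sH,\KU]=0$. Applying $\alpha^c$ thus gives $z_\emptyset=0$. The remaining terms lie in $\Omega_n^{\spinc,+}(X)_{(2)}$, by Lemmas \ref{lem:bundle} and \ref{lem:positive}.
\end{proof}

\subsection{Proof of Theorems A and B}
If $\alpha^c(z)=0$, then by Propositions \ref{prop:odd} and \ref{prop:two} the subgroup $\Omega_n^{\spinc,+}(X)$ contains $2^az$ and an odd multiple of $z$. So it contains $z$. This proves Theorem A.

In Theorem B, necessity holds by the definition of $ku_n^+$. Conversely, suppose that $c_*[M,\sigma]\in ku_n^+(B\pi)$. Then the bordism class of $(M,\sigma,c)$ differs from an element of $\Omega_n^{\spinc,+}(B\pi)$ by an element of $\ker\alpha^c$. Theorem A puts it in $\Omega_n^{\spinc,+}(B\pi)$, and Theorem \ref{thm:bordism} finishes the proof. \hfill$\Box$

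\section{Cases of the spin$^c$ Gromov--Lawson--Rosenberg Conjecture}
\label{sec:GLR}

We now prove Theorem C, and then show that primitivity cannot be dropped.

\begin{proof}[Proof of Theorem \textup{C(1)}]
If $\per c_*[M,\sigma]=0$, then $c_*[M,\sigma]=0$ and Theorem B applies. The converse is Rosenberg's argument \cite{Ro}. The class $A\per c_*[M,\sigma]$ is the index of the Dirac operator twisted by the flat Mishchenko bundle. When $\Rgen>0$, this operator is invertible by the Lichnerowicz formula. Injectivity of $A\circ\per$ then gives $c_*[M,\sigma]=0$.

For the groups listed, $A$ is injective by \cite{HiK}. The map $\per$ is injective because $B\pi$ has dimension at most $2$ or is stably a wedge of spheres.
\end{proof}

For finite groups we do not need to compute $ku_*(B\pi)$, or any eta invariants. It is enough to vary the spin$^c$ structure on $3$-dimensional lens spaces.

\begin{proposition}
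\label{prop:periodic}
If $\pi$ is finite with periodic cohomology, then $\widetilde{ku}_n(B\pi)\subset ku_n^+(B\pi)$ for all $n\ge2$.
\end{proposition}

\begin{proof}
Suppose a finite group $G$ acts freely and unitarily on $S^n$, with $n\ge3$ odd. Then $S^n/G$ is stably complex, and its fundamental class generates $H_n(G;\bZ)$. Every line bundle on it has a flat connection, so each of its spin$^c$ structures admits gpsc.

We claim that these manifolds, for subgroups $G\subset\pi$, generate $H_n(\pi;\bZ)$ when $n\ge2$. This homology is generated by that of the Sylow subgroups. They are cyclic or generalized quaternion, and have no homology in positive even degrees \cite[Chapter XII]{CE}. Cyclic groups act freely on all odd spheres, and a quaternion group $Q$ acts freely on $S^n$ for $n\equiv3\pmod4$. Finally, the Gysin sequence of the action on $S^3$ gives isomorphisms $H_{j+4}(G;\bZ)\cong H_j(G;\bZ)$ for $j\ge1$, natural in $G\subset Q$. So for $n\equiv1\pmod4$ the group $H_n(Q;\bZ)$, like $H_1(Q;\bZ)$, is generated by the homology of cyclic subgroups. This proves the claim.

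In view of the exact sequence
\[
\widetilde{ku}_{n-2}(B\pi)\xrightarrow{\beta}\widetilde{ku}_n(B\pi)\to H_n(\pi;\bZ),
\]
it remains to show that $\beta\,\widetilde{ku}_{n-2}(B\pi)\subset ku_n^+(B\pi)$. For $n=2$ the group on the left is zero. For $n\ge4$ use induction, since taking the product with $\CP^1$ preserves gpsc.

For $n=3$, the group $ku_1(B\pi)=H_1(\pi;\bZ)$ is generated by images of classes $h\in ku_1(Z)=H_1(Z;\bZ)$, where $Z$ is a $3$-dimensional lens space. Let $\lambda$ be the complex line bundle on $Z$ with $c_1(\lambda)$ Poincar\'e dual to $h$. In $ku^0(Z)$ we have $[\lambda]=1+\beta e$, where $e\in ku^2(Z)$ lifts $c_1(\lambda)$. Twisting a spin$^c$ structure $\sigma$ by $\lambda$ caps its fundamental class with $[\lambda]$. Hence, up to sign,
\[
\beta h=[Z,\sigma\otimes\lambda]-[Z,\sigma]\in ku_3^+(Z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \textup{C(2)}]
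Necessity follows from the Lichnerowicz formula. If $\alpha^c(M,\sigma)=0$, then $c_*[M,\sigma]\in\widetilde{ku}_n(B\pi)$. Apply Proposition \ref{prop:periodic} and Theorem B.
\end{proof}

The last result uses the observation, from the corrected version of \cite{BR}, that gpsc passes from $L$ to its odd roots.

\begin{proposition}
\label{prop:example}
For every odd $d>1$ there is a closed, simply connected, non-spin spin$^c$ $6$-manifold with $c_1(L)(\pi_2M)=d\bZ$ and $\alpha^c(M,\sigma)=0$ that does not admit gpsc. Thus \cite[Theorems C and E]{BPR} fail as stated, already for the trivial group.
\end{proposition}

\begin{proof}
Let $Z$ be the connected sum of $(d^2-1)/8$ copies of the $K3$ surface and two copies of $\overline{\CP}{}^2$. Its signature is $-2d^2$. Put $M=Z\times S^2$. Let $e_1,e_2,u$ generate the second cohomology of the two copies of $\overline{\CP}{}^2$ and of $S^2$. For odd $j$ there is a spin$^c$ structure $\sigma_j$ on $M$ with $c_1(L_j)=j(e_1+e_2+2u)$. The index on $Z$ is $(c_1^2-\operatorname{sign}Z)/8$, and the index on $S^2$ is $j$. So $\sigma_j$ has index
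\[
j(d^2-j^2)/4.
\]
This vanishes for $j=d$ but not for $j=1$.

A connection on $L_d=L_1^{\otimes d}$ with curvature $\Omega$ is induced by one on $L_1$ with curvature $\Omega/d$. If $R-2|\Omega|>0$, then $R-2|\Omega/d|>0$. Hence gpsc for $\sigma_d$ would give gpsc for $\sigma_1$, whose index is nonzero. So $(M,\sigma_d)$ is the required example.
\end{proof}

\begin{remark}
Theorems B and C do apply to every closed connected spin$^c$ manifold of dimension $n\ge5$ after one connected sum. Use the sphere bundle of $\cO(1)\oplus\bR^{n-3}\to\CP^1$, with line bundle pulled back from $\cO(1)$. It is simply connected and primitive, and it is a spin$^c$ boundary. So the connected sum is primitive, and it has the same fundamental group and the same class in $ku_n(B\pi)$ as the original manifold.
\end{remark}

\end{document}
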